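\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Cdir}{\overrightarrow{C}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{\bf A short proof of the asymptotic bound on directed triangles in $\Cdir_{3t}$-free oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\Cdir_3,\Cdir_{3t})$ be the largest number of directed triangles that an oriented graph on $n$ vertices can have without containing a directed cycle of length $3t$. Li and Wang recently proved that this number is $\frac{t-1}{4}n^2+o(n^2)$ for each fixed $t\ge3$, as conjectured by Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk, who had settled the case $t=2$. We give a short self-contained proof for all $t\ge2$, using only greedy embedding, induction and one double count. It also improves the error term to $O_t(n^{2-1/(4t+1)})$.
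\end{abstract}

\noindent\textbf{MSC(2020):} 05C35; 05C20

\section{\normalsize Introduction}

How many edges can a graph on $n$ vertices have if it avoids a given subgraph $F$? Mantel~\cite{Mantel} answered this question for the triangle and Tur\'an~\cite{Turan} for all complete graphs, and the theorem of Erd\H{o}s and Stone~\cite{ErdosStone} gives an asymptotic answer whenever $F$ is not bipartite. In the generalized Tur\'an problem, whose systematic study goes back to Alon and Shikhelman~\cite{AS}, one counts copies of a second graph $H$ in place of edges. The resulting maximum is written $\ex(n,H,F)$.

The same notation is used for oriented graphs, that is, for digraphs with no loops and with at most one arc between any two vertices. Write $\Cdir_\ell$ for the directed cycle on $\ell$ vertices. Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk~\cite{GJ} showed that, for distinct $k,\ell\ge3$, the function $\ex(n,\Cdir_k,\Cdir_\ell)$ has order $n^{k-1}$ if $k$ divides $\ell$, and order $n^k$ otherwise. In the divisible case they found the leading coefficient for $(k,\ell)=(3,6)$ and predicted its value whenever $k=3$.

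\begin{conj}[\cite{GJ}, Conjecture 35]\label{conj:main}
If $t\ge2$ is fixed, then $\ex(n,\Cdir_3,\Cdir_{3t})=\frac{t-1}{4}n^2+o(n^2)$.
\end{conj}

Li and Wang~\cite{LW} proved the remaining cases $t\ge3$. Most of their argument is spent on finding a set $S$ of bounded size that meets all but $\varepsilon n^2$ directed triangles. This step uses the graph removal lemma (twice), the Erd\H{o}s--Stone and Bondy--Simonovits theorems, a bound on $\ex(n,C_4,C_{2t})$, a spectral estimate, and an inequality of Janzer on homomorphic cycles. They then classify the other vertices by their neighbourhoods in $S$, and count the triangles meeting $S$ with a weighted version of Mantel's theorem.

We show that the set $S$ is not needed. This removes all the tools used to find it, as well as the classification of the vertices, and yields a power saving in the error term.

\begin{thm}\label{thm:main}
If $t\ge2$ is fixed, then
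\[
\ex(n,\Cdir_3,\Cdir_{3t})=\frac{t-1}{4}n^2+O_t\bigl(n^{2-\frac1{4t+1}}\bigr).
\]
\end{thm}

The main point is Lemma~\ref{lem:embed}. It says that in a large blow-up of a directed path $xyz$, the two arcs of the path cannot always lie in $t$ or more directed triangles in total. The third vertices of these triangles may vary arbitrarily from arc to arc, which is why we need not locate them first.

Several ingredients come from earlier work. Lemma~\ref{lem:peel} is the arc-deletion argument of~\cite[Section~2]{GJ}. The idea of bounding the total weight of two consecutive arcs by $t-1$ is due to Li and Wang. The cycles in Lemma~\ref{lem:embed} are modelled on those in Claims~1 and~5 of~\cite{LW}, and Lemma~\ref{lem:mantel} is a reformulation of their Lemma~3.3, proved here by the classical induction for Mantel's theorem. Finding a complete bipartite graph first and then choosing distinct third vertices for its edges is in the spirit of the shadow method of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}. The double count is that of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} and Erd\H{o}s~\cite{Erdos}. Everything we use is proved below.

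\medskip
\noindent{\bf Organization.}
We fix notation and recall the arc-deletion argument in Section~\ref{s2}, prove Theorem~\ref{thm:main} in Section~\ref{s3}, and close with open questions in Section~\ref{s4}.

\section{\normalsize Some notation and preliminaries}\label{s2}

Throughout, $t\ge2$ is a fixed integer. An oriented graph $G$ has vertex set $V(G)$ and arc set $A(G)$, and $xy$ stands for the arc from $x$ to $y$. All paths, cycles and triangles are directed, and $N(\Cdir_3,G)$ is the number of triangles in $G$. For vertex sets $X$ and $Y$, we write $X\Rightarrow Y$ if $xy\in A(G)$ for all $x\in X$ and $y\in Y$. In that case $X\cap Y=\emptyset$ and no arc goes from $Y$ to $X$.

An \emph{apex} of an arc $xy$ is a vertex $c$ with $yc,cx\in A(G)$. Let $\tau(x,y)$ be the number of apexes of $xy$, which equals the number of triangles containing $xy$. We put $\tau(x,y)=0$ if $xy\notin A(G)$, so that $\tau$ is defined on all of $V(G)\times V(G)$.

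The following lemma lets us charge the triangles to arcs, with a bounded charge on each arc.

\begin{lem}[cf.~\cite{GJ}]\label{lem:peel}
Every $\Cdir_{3t}$-free oriented graph $G$ satisfies
\[
N(\Cdir_3,G)\le\sum_{xy\in A(G)}\min\{\tau(x,y),3t\}.
\]
\end{lem}

\begin{proof}
As long as some arc lies in fewer than $3t$ triangles of the current graph, delete one such arc. The deletion of $xy$ destroys at most $\min\{\tau(x,y),3t\}$ triangles, so it suffices to show that the final graph $G'$ has no triangle.

Every arc of $G'$ has at least $3t$ apexes in $G'$. Suppose that $C$ is a cycle of length $3j$ in $G'$, where $1\le j<t$, and let $uv$ be an arc of $C$. Since $3j+2<3t$, we can successively choose in $G'$ an apex $w$ of $uv$, an apex $a$ of $wu$ and an apex $b$ of $vw$, all distinct and outside $C$. Replacing the arc $uv$ by the path $uawbv$ gives a cycle of length $3j+3$ in $G'$. Hence a triangle in $G'$ would lead to a cycle of length $3t$, which is impossible.
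\end{proof}

\section{\normalsize Proof of Theorem~\ref{thm:main}}\label{s3}

We need two more lemmas. The first finds the forbidden cycle, and the second supplies the coefficient $\frac{t-1}{4}$.

\begin{lem}\label{lem:embed}
Let $G$ be a $\Cdir_{3t}$-free oriented graph, and let $X,Z\subseteq V(G)$ be sets of size $2t$, not necessarily disjoint. Then fewer than $3t$ vertices $y$ satisfy
\begin{equation}\label{eq:rich}
\tau(x,y)+\tau(y,z)\ge t\qquad\text{for all $x\in X$ and $z\in Z$.}
\end{equation}
\end{lem}

\begin{proof}
A vertex $y$ satisfying \eqref{eq:rich} has at least one of the following properties:
\begin{enumerate}
\item[(a)] $\tau(x,y)\ge t$ for all $x\in X$;
\item[(b)] $\tau(y,z)\ge t$ for all $z\in Z$;
\item[(c)] $\tau(x,y)\ge1$ and $\tau(y,z)\ge1$ for all $x\in X$ and $z\in Z$.
\end{enumerate}
Indeed, if some $\tau(y,z)$ is zero then (a) holds, and if some $\tau(x,y)$ is zero then (b) holds. Suppose that $3t$ vertices satisfy \eqref{eq:rich}. Then $t$ of them, forming a set $Y=\{y_1,\ldots,y_t\}$, share one of these properties. Reversing all arcs and exchanging $X$ with $Z$ turns (b) into (a), so there are two cases.

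\smallskip
\noindent{\bf Case 1.} \emph{The vertices of $Y$ satisfy} (a).
Here $X\Rightarrow Y$. As no arc goes from $Y$ to $X$, the apexes of arcs from $X$ to $Y$ lie outside $X\cup Y$. Take distinct $x_1,\ldots,x_t\in X$. By (a), we can greedily choose distinct apexes $c_1,\ldots,c_t$ of the arcs $x_1y_1,\ldots,x_ty_t$. Then $y_1c_1x_1\,y_2c_2x_2\cdots y_tc_tx_t\,y_1$ is a cycle of length $3t$, a contradiction.

\smallskip
\noindent{\bf Case 2.} \emph{The vertices of $Y$ satisfy} (c).
Here $X\Rightarrow Y\Rightarrow Z$, so the three sets are pairwise disjoint. There are no $t$ vertex-disjoint arcs from $Z$ to $X$, since together with $Y$ they would give a cycle of length $3t$ going round $Z,X,Y$. Remove from $X$ and $Z$ the ends of a maximal matching of arcs from $Z$ to $X$. Both sets still have more than $t$ vertices, and now no arc goes from a later to an earlier set in the order $X,Y,Z$. Consequently, the apexes of arcs from $X$ to $Y$ and from $Y$ to $Z$ lie outside $X\cup Y\cup Z$.

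Take distinct $x_1,\ldots,x_{t-1}\in X$ and distinct $z_1,\ldots,z_{t-1}\in Z$. An apex of $x_iy_i$ is an out-neighbour of $y_i$, while an apex of $y_iz_i$ is an in-neighbour of $y_i$. These two arcs therefore have no common apex, and by \eqref{eq:rich} they have at least $t$ apexes between them. Using (c), choose an apex $c_0$ of $y_1z_1$ and an apex $c_1$ of $x_1y_1$; note that $c_0\ne c_1$. For $i=2,\ldots,t-1$ in turn, choose an apex $c_i\notin\{c_0,\ldots,c_{i-1}\}$ of $x_iy_i$ or of $y_iz_i$. We obtain the vertex-disjoint paths
\[
P_1=z_1c_0y_1c_1x_1,\qquad P_i=y_ic_ix_i\ \text{ or }\ P_i=z_ic_iy_i\quad(2\le i\le t-1),
\]
none of which contains $y_t$. Traverse $P_1$, then all paths of the form $y_ic_ix_i$, then the vertex $y_t$, then all paths of the form $z_ic_iy_i$, and return to $z_1$. Each connecting step goes from $X$ to $Y$ or from $Y$ to $Z$, so it is an arc of $G$. The result is a cycle on $5+3(t-2)+1=3t$ vertices, a contradiction.
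\end{proof}

\begin{lem}\label{lem:mantel}
Let $m\ge0$, let $D$ be an oriented graph on $n$ vertices, and let $q:V(D)\to[0,m]$. Then
\[
\sum_{xy\in A(D)}\min\{q(x),\,m-q(y)\}\le\frac{m}{4}n^2.
\]
\end{lem}

\begin{proof}
Call $\min\{q(x),m-q(y)\}$ the weight of the arc $xy$. We use induction on $n$, the cases $n\le1$ being trivial. For $n\ge2$, choose distinct vertices $u$ and $v$ with $q(u)$ maximum and $q(v)$ minimum, and let $z$ be any other vertex. An arc between $u$ and $z$, in either direction, has weight at most $m-q(z)$, because $m-q(u)\le m-q(z)$. An arc between $v$ and $z$, in either direction, has weight at most $q(z)$, because $q(v)\le q(z)$. Thus the arcs joining $z$ to $\{u,v\}$ have total weight at most $m$. An arc between $u$ and $v$ also has weight at most $m$. By the induction hypothesis for $D-\{u,v\}$, the total weight of $D$ is at most
\[
\frac m4(n-2)^2+m(n-2)+m=\frac m4n^2.\qedhere
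\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The lower bound comes from the known construction (see~\cite{GJ,LW}). Take the blow-up of $\Cdir_3$ with parts of sizes $t-1$, $\lfloor(n-t+1)/2\rfloor$ and $\lceil(n-t+1)/2\rceil$. It has $\frac{t-1}{4}n^2-O_t(n)$ triangles. A cycle of length $3t$ would need $t$ vertices in each part, so there is none.

For the upper bound, let $G$ be a $\Cdir_{3t}$-free oriented graph on $n$ vertices. Put $d=\lceil n^{4t/(4t+1)}\rceil$, and assume that $n$ is large enough that $d\ge4t$. For each vertex $y$, counting values with multiplicity, let
\begin{align*}
p(y)&=\text{the $d$-th largest of the $n$ numbers $\tau(x,y)$, $x\in V(G)$,}\\
q(y)&=\text{the $d$-th largest of the $n$ numbers $\tau(y,z)$, $z\in V(G)$.}
\end{align*}
Let $B=\{y\in V(G):p(y)+q(y)\ge t\}$.

\begin{claim}\label{cl:B}
$|B|=O_t(d)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:B}]
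Let $y\in B$. There are at least $d$ vertices $x$ with $\tau(x,y)\ge p(y)$, and at least $d$ vertices $z$ with $\tau(y,z)\ge q(y)$. Hence $y$ satisfies \eqref{eq:rich} for at least $\binom{d}{2t}^2$ ordered pairs $(X,Z)$ of $2t$-sets. By Lemma~\ref{lem:embed}, each of the $\binom{n}{2t}^2$ possible pairs arises from fewer than $3t$ vertices $y$. Since $d\ge4t$ and $n^{4t}\le d^{4t+1}$, we get
\[
|B|\le3t\binom{n}{2t}^2\Big/\binom{d}{2t}^2\le3t\Bigl(\frac{2n}{d}\Bigr)^{4t}\le3t\,2^{4t}d.\qedhere
\]
\end{proof}

Call an arc $xy$ \emph{exceptional} if it has an end in $B$, or $\tau(x,y)>q(x)$, or $\tau(x,y)>p(y)$. By the definitions of $p$ and $q$, each vertex is the tail of fewer than $d$ arcs of the second kind and the head of fewer than $d$ arcs of the third kind. So there are at most $(|B|+2d)n$ exceptional arcs.

Outside $B$ we have $p+q\le t-1$. In particular, $q$ maps $V(G)\setminus B$ into $[0,t-1]$, and every non-exceptional arc $xy$ is an arc of $G-B$ with
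\[
\tau(x,y)\le\min\{q(x),p(y)\}\le\min\{q(x),\,t-1-q(y)\}.
\]
By Lemma~\ref{lem:mantel} with $D=G-B$ and $m=t-1$, the sum of $\tau(x,y)$ over the non-exceptional arcs is at most $\frac{t-1}{4}n^2$. Lemma~\ref{lem:peel} and Claim~\ref{cl:B} now give
\[
N(\Cdir_3,G)\le\frac{t-1}{4}n^2+3t(|B|+2d)n=\frac{t-1}{4}n^2+O_t\bigl(n^{2-\frac1{4t+1}}\bigr).\qedhere
\]
\end{proof}

\section{\normalsize Concluding remarks}\label{s4}

Li and Wang~\cite{LW} ask for the asymptotics of $\ex(n,\Cdir_k,\Cdir_{kt})$ when $k\ge4$. Our argument does not settle this, because Lemmas~\ref{lem:embed} and~\ref{lem:mantel} are tailored to triangles.

For $k=3$, the error term in Theorem~\ref{thm:main} comes entirely from the exceptional arcs, and we have not tried to optimize its exponent. The blow-up construction differs from $\frac{t-1}{4}n^2$ only by a linear term, which suggests the following question.

\begin{pb}
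Is $\ex(n,\Cdir_3,\Cdir_{3t})=\frac{t-1}{4}n^2+O_t(n)$ for every fixed $t\ge2$?
\end{pb}

\end{document}
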